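\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption--Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\hP}{\hat{P}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\diamond$\par\medskip}

\begin{document}

\title{A short proof of the bicanonical characterization of Burniat surfaces with $K^2=6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $S$ be a minimal surface of general type with $p_g(S)=0$, $K_S^2=6$ and bicanonical map of degree $4$. Mendes Lopes and Pardini \cite{MP} proved that $S$ is a Burniat surface, and that these surfaces fill an irreducible connected component, of dimension $4$, of the moduli space. We give shorter proofs of both results. One inequality for the number of even fibres of a fibration shows that the bicanonical image is smooth and locates the branch curve. The local monodromy then forces the bicanonical map to be a Galois cover. The statement on moduli follows from a trilinear relation between three pencils.
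\end{abstract}

\section{Introduction}

Let $S$ be a minimal complex surface of general type with $p_g(S)=0$ and $K_S^2=6$. Its bicanonical map $\phi:S\to\pp^6$ is a morphism onto a surface of degree at least $5$, so $\deg\phi\le 4$. The value $4$ is attained by the {\em Burniat surfaces} (\cite{Bu}, \cite{Pe}), certain $\Z_2\times\Z_2$-covers of the smooth Del Pezzo sextic. The purpose of this note is to simplify the proofs of the following two theorems of Mendes Lopes and Pardini \cite{MP}.

\begin{thm}\label{intro1}
A minimal surface of general type with $p_g=0$ and $K^2=6$ whose bicanonical map has degree $4$ is a Burniat surface.
\end{thm}

\begin{thm}\label{intro2}
In the moduli space of surfaces of general type, the surfaces of theorem \ref{intro1} make up a connected component, which is irreducible of dimension $4$.
\end{thm}

In \cite{MP} the singular bicanonical images are excluded case by case, and the Galois group is built by hand. One restricts a group of torsion classes to three pencils, shows that the pencils are hyperelliptic, and compares the three involutions. The argument uses the Arakelov inequality, Xiao's theorem on pencils of genus $2$ and Miyaoka's bound for $(-4)$-curves. Zhang \cite{Zh} and Shin \cite{Sh} follow the same plan for $K^2=5$ and $K^2=4$ when the image is smooth. Theorem \ref{intro2} is obtained in \cite{MP} by computing the deformations of the covers. Bauer and Catanese \cite{BC} gave a second proof that Burniat surfaces form a connected component, through Inoue's construction and the fundamental group. They do not reprove theorem \ref{intro1}.

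None of these tools is needed here. The savings come from three remarks.

i) An irregular double cover of $S$ yields a fibration with many even fibres, and their number has a lower bound that does not depend on the singularities of the branch curve (proposition \ref{count}). On the other hand, the fibrations that occur have at most $4$ even fibres. Comparing the two bounds shows that the image is smooth, that $\phi$ is branched on its six lines, and that each of its conic pencils gives $4$ even fibres on $S$.

ii) These curves account for all the ramification of $\phi$. Hence every local monodromy is a product of two disjoint transpositions, and such permutations generate only the Klein subgroup of $S_4$. So $\phi$ is Galois, and no automorphism has to be constructed.

iii) The three pencils survive on every deformation of $S$. Their product maps an $8$-dimensional space of sections to the $7$-dimensional space $H^0(2K)$, and the resulting relation is the equation of the bicanonical image. This gives openness and closedness at once.

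The framework remains that of \cite{MP}. From there we take the use of De Franchis' theorem on covers built from hyperplane sections, the comparison of second Betti numbers, the three torsion classes of section \ref{pencils}, and the idea of applying the Hurwitz formula to a curve lying over a line. Estimates by means of the ramification divisor appear in \cite{MP}, \cite{Zh} and \cite{Sh}. Following irregular \'etale covers and their Albanese maps through a deformation is the method of \cite{BC}. We prove whatever we borrow from these papers. Apart from standard surface theory (\cite{BPV}, \cite{Be}), we quote only Reider's theorem, the classification of sextic surfaces in $\pp^6$ and the description of bidouble covers by their branch data, all three of which are also used in \cite{MP}. We do not recover the smoothness of the Kuranishi family, proved in \cite{MP}, nor the homotopy characterization of \cite{BC}.

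The paper is organized as follows: section \ref{covers} contains the count of even fibres; section \ref{burniat} recalls the Burniat construction; in section \ref{image} we show that the bicanonical image is smooth; in section \ref{pencils} we pull back its lines and conics; the two theorems are proved in section \ref{results}.
\bigskip

\noindent{\bf Notations and conventions}: the ground field is $\C$, and $\equiv$ is linear equivalence. A {\em fibration} is a surjective morphism with connected fibres onto a smooth curve; we identify two fibrations that have the same fibres. A fibre is {\em even} if all its multiplicities are even, and $r(g)$ is the number of even fibres of $g$. The {\em odd part} of a divisor is the sum of its components of odd multiplicity. We write $K$ for $K_S$.

\section{Double covers and even fibres}\label{covers}

In this section $S$ is any smooth projective surface with $p_g(S)=q(S)=0$. We need De Franchis' theorem (\cite{DF}; cf. \cite{MP}, proposition 2.1) for covers that may be singular.

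\begin{lem}\label{defranchis}
Let $\pi:Y\to S$ be a finite double cover, with $Y$ normal and irreducible and $h^1(\OO_Y)>0$. Then there are a fibration $\alpha:Y\to C$ onto a curve of genus $p\ge h^1(\OO_Y)$, a double cover $c:C\to\pp^1$ and a fibration $g:S\to\pp^1$ such that $c\circ\alpha=g\circ\pi$ and $Y$ is the normalization of $S\times_{\pp^1}C$. If $Y$ is smooth, $\alpha$ is its Albanese fibration.
\end{lem}
\proof Let $Y'\to Y$ be the minimal resolution and let $\sigma$ be the covering involution, lifted to $Y'$. By normality $H^1(\OO_Y)$ injects into $H^1(\OO_{Y'})$, so $p:=q(Y')\ge h^1(\OO_Y)$. A $\sigma$-invariant holomorphic $1$-form or $2$-form on $Y'$ descends to $S$, hence it is zero. Thus $\sigma$ acts as $-1$ on $1$-forms, and the wedge of two $1$-forms, being invariant, vanishes. So the Albanese map is a fibration $\alpha':Y'\to C$ onto a curve of genus $p$ (\cite{Be}, V.15), and $\sigma$ induces a nontrivial involution of $C$ with quotient $\pp^1$.

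A nonzero class in $H^1(\OO_Y)\subseteq H^1(\OO_{Y'})=\alpha'^*H^1(\OO_C)$ restricts to zero on every exceptional curve of $Y'\to Y$, but not on a curve that dominates $C$. Therefore $\alpha'$ contracts the exceptional curves and descends to $\alpha:Y\to C$. Dividing by $\sigma$ gives $g$, whose fibres are images of fibres of $\alpha$. Finally $\C(Y)=\C(S)\C(C)$, since $\sigma$ acts nontrivially on $C$.\qed

We call $g$ the fibration {\em associated} with $Y$.

\begin{prop}\label{count}
Let $M$ be a line bundle on $S$ and let $B\in|2M|$ be a reduced divisor, possibly zero. Assume that
$$h^0(K+M)>\chi(K+M)=1+\tfrac12 M(K+M).$$
Then the double cover $Y$ defined by $2M\equiv B$ satisfies the hypotheses of lemma \ref{defranchis}, and:

i) $B$ is the odd part of the sum of the fibres of $g$ over the branch points of $c$; in particular $B$ is contained in fibres;

ii) if $k$ is the number of fibres of $g$ whose support is contained in $B$, then
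$$r(g)+k\ \ge\ 2h^0(K+M)-KM.$$
\end{prop}
\proof The assumption implies that $M$ is nontrivial. As $2M$ is effective, we get $h^2(K+M)=h^0(-M)=0$. So $Y$, which is normal because $B$ is reduced, is irreducible, and
\begin{equation}\label{irr}
h^1(\OO_Y)=h^1(-M)=h^1(K+M)=h^0(K+M)-1-\tfrac12(KM+M^2)>0.
\end{equation}
Choose a coordinate on $\pp^1$ in which the branch points $t_1,\dots,t_{2p+2}$ of $c$ are finite, and set $G_j=g^*t_j$. The field $\C(Y)$ is obtained from $\C(S)$ by adjoining a square root of $\prod_j(g-t_j)$, and this proves i).

Write $G_j=B_j+2N_j$, where $B_j$ is the odd part of $G_j$. Then $B=\sum B_j$ and $B_j^2=4N_j^2$, so $M^2=\sum N_j^2$. By Zariski's lemma, either $N_j^2\le-1$ or $N_j$ is a rational multiple of $G_j$. In the latter case $N_j^2=0$ and $B_j$ is also a rational multiple of $G_j$, so $G_j$ is even or is supported in $B$. Hence $M^2\le-(2p+2-r(g)-k)$. Since $p\ge h^1(\OO_Y)$, formula (\ref{irr}) gives
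$$r(g)+k\ge 2p+2+M^2\ge 2h^0(K+M)-KM.$$\qed

The next remark serves to recognize the fibration.

\begin{lem}\label{recognize}
Assume that $S$ is minimal of general type, and let $g:S\to\pp^1$ be a fibration with fibre $G$ and $r(g)>0$. Let $t:S\dashrightarrow\pp^1$ be given by a pencil without fixed components whose members $F$ satisfy $KF=4$ and $FG=0$. Then $t=g$, up to an automorphism of $\pp^1$.
\end{lem}
\proof If $2N$ is a fibre, then $N^2=0$, so $KN$ is even by adjunction. Thus $KG$ is a positive multiple of $4$. Since $FG=0$, the map $t$ is constant on the general fibre of $g$, so $t=u\circ g$ for some $u:\pp^1\to\pp^1$. Now $4=KF=(\deg u)KG$ gives $\deg u=1$.\qed

\section{Burniat surfaces}\label{burniat}

Let $\Sigma_6$ be the plane blown up at three non collinear points $P_1,P_2,P_3$. Indices are taken modulo $3$. Let $l$ be the class of a line and $e_i$ the exceptional curve over $P_i$, and set $f_i=l-e_i$ and $e_i'=l-e_{i+1}-e_{i+2}$. One has
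\begin{equation}\label{anti}
-K_{\Sigma_6}\equiv f_1+f_2+f_3\equiv\sum_j(e_j+e_j')\equiv 2f_i+e_i+e_i'.
\end{equation}
The anticanonical system embeds $\Sigma_6$ in $\pp^6$ as a sextic. Its lines form a hexagon, whose sides in cyclic order are
\begin{equation}\label{hexagon}
e_1,\ e_2',\ e_3,\ e_1',\ e_2,\ e_3'.
\end{equation}
The pencil $|f_i|$ defines a conic bundle $\rho_i:\Sigma_6\to\pp^1$. It has two singular fibres, which contain the four lines of index $\ne i$, and $e_i,e_i'$ are disjoint sections.

Let $\gamma_1,\gamma_2,\gamma_3$ be the involutions of $\Gamma=\Z_2\times\Z_2$. We use the following case of \cite{Pa}, \S\S2--3. Let $D_1,D_2,D_3$ be nonzero smooth divisors on $\Sigma_6$ whose sum $D$ has normal crossings, and assume that $D_{i+1}+D_{i+2}\equiv 2L_i$ for every $i$. Then there is a smooth $\Gamma$-cover $\pi:S\to\Sigma_6$ such that $D_i$ is the image of the curves fixed pointwise by $\gamma_i$, and $\pi_*\OO_S=\OO_{\Sigma_6}\oplus\bigoplus L_i^{-1}$. Since $\Pic(\Sigma_6)$ has no torsion, the cover is determined by the $D_i$.

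For each $i$ choose two distinct smooth conics $m_1^i,m_2^i\in|f_i|$, so that no point lies on three of the six conics. A {\em Burniat surface} (with $K^2=6$) is the cover given by
\begin{equation}\label{data}
D_i=e_i+e_i'+m_1^{i+1}+m_2^{i+1},\qquad L_i=3l-2e_i-e_{i+2}.
\end{equation}

\begin{prop}\label{bic}
A Burniat surface is minimal of general type with $p_g=0$ and $K^2=6$, and its bicanonical map is $\pi:S\to\Sigma_6\subset\pp^6$.
\end{prop}
\proof By (\ref{anti}) we have $D\equiv-3K_{\Sigma_6}$. So $2K\equiv\pi^*(2K_{\Sigma_6}+D)\equiv\pi^*(-K_{\Sigma_6})$ is ample and $K^2=6$. The classes $K_{\Sigma_6}+L_i=e_{i+1}-e_i$ are not effective, hence $p_g=0$. Then $h^0(2K)=7=h^0(-K_{\Sigma_6})$.\qed

\section{Smoothness of the bicanonical image}\label{image}

\begin{assu}\label{assu}
In the rest of the paper, unless otherwise stated, $S$ is a minimal surface of general type with $p_g(S)=0$ and $K^2=6$, whose bicanonical map $\phi$ has degree $4$. We denote by $\Sigma\subset\pp^6$ the image of $\phi$.
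\end{assu}

We have $q(S)=0$, $h^0(2K)=7$ and, by Noether's formula, $b_2(S)=4$. By Reider's theorem \cite{Re}, $|2K|$ is free on every minimal surface of general type with $K^2\ge5$. So $\phi$ is a morphism and $\deg\Sigma=6$.

By \cite{Na}, theorem 8, a nondegenerate sextic surface in $\pp^6$ is a projection of a sextic in $\pp^7$, or a cone over an elliptic curve, or a possibly singular Del Pezzo surface. The first case is excluded because $|2K|$ is complete, and the second because $q(S)=0$. So there is a blow-up $\hP$ of $\pp^2$ at three points $P_1,P_2,P_3$, possibly infinitely near, such that $-K_{\hP}$ is nef and defines a birational morphism $\nu:\hP\to\Sigma$. The surface $\Sigma$ is normal, and $\nu$ contracts the $(-2)$-curves to rational double points.

We define $l,e_i,f_i,e_i'$ on $\hP$ as in section \ref{burniat}, taking for $e_i$ the total transforms. The relations (\ref{anti}) still hold. If the points are not distinct, we number them so that $P_1$ lies in $\pp^2$ and $P_3$ is infinitely near to $P_2$. This is possible because $\hP$ has no curve of self-intersection $\le-3$. In all cases $|f_1|$ defines a morphism $\rho_1:\hP\to\pp^1$.

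The map $\psi=\nu^{-1}\circ\phi:S\dashrightarrow\hP$ is defined outside a finite set. For a divisor $d$ on $\hP$, let $\psi^*d$ be the closure of its pull-back to the domain of $\psi$. This operation is additive and preserves linear equivalence and effectivity. Moreover
\begin{equation}\label{pull}
\psi^*(-K_{\hP})\equiv2K,\qquad h^0(\psi^*d)\ge h^0(d),\qquad K\,\psi^*d=-2K_{\hP}\,d.
\end{equation}
For the last equality, intersect with a general bicanonical curve: it lies in the domain of $\psi$ and is mapped $4$-to-$1$ onto an anticanonical curve.

\begin{lem}\label{four}
Let $g:S\to\pp^1$ be a fibration. Assume either that {\rm a)} the points $P_i$ are distinct, or that {\rm b)} $g=\rho_1\circ\psi$. Then $r(g)\le4$.
\end{lem}
\proof The classes $e_i$ and $e_i'$ are effective of anticanonical degree $1$, so by (\ref{anti}) their images form a hyperplane section $h$ of $\Sigma$ which is a union of lines. Let $G$ be a fibre of $g$. Since $KG>0$, some component $E$ of $\phi^*h$ has $n:=EG>0$. As $\phi(E)$ is a point or a line, $2KE\le\deg\phi=4$. The index theorem gives $6E^2\le(KE)^2\le4$, so $E^2\le0$.

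Suppose that $r(g)\ge5$, and let $\tilde E$ be the normalization of $E$. Each even fibre contributes at least $n/2$ to the ramification of $\tilde E\to\pp^1$, so
$$KE+E^2\ \ge\ \deg K_{\tilde E}\ \ge\ -2n+5n/2\ >\ 0.$$
The left-hand side is even. Hence $KE=2$, $E^2=0$, and $E$ is mapped with degree $4$ onto a line $e$ of $h$.

In case a), either $\Sigma$ is smooth and $e^2=-1$, or the $P_i$ lie on a line. In the latter case the strict transform $z$ of that line is the only $(-2)$-curve of $\hP$, and $e_i'=e_i+z$. So $\nu^*e=e_i+\frac12z$ for some $i$, and $e^2=-\frac12$. But $E$ is nef, so $0\le E\,\phi^*e=4e^2$, a contradiction.

In case b), $KG=4$ by (\ref{pull}). The map $g|_E$ factors through $E\to e$, so $n\ge4$. Then $6(E+G)^2=12n\ge48$, whereas $(K(E+G))^2=36$. This contradicts the index theorem.\qed

\begin{thm}\label{smooth}
The points $P_i$ are distinct and not collinear, that is, $\Sigma=\hP=\Sigma_6$.
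\end{thm}
\proof Otherwise we can write $-K_{\hP}\equiv2a+b+z$, with $z$ effective and $K_{\hP}z=0$, in one of the following ways.
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & $a$ & $b$ & $z$ & $h^0(a+b)$\\ \hline
A: distinct collinear points & $l$ & $0$ & $l-e_1-e_2-e_3$ & $3$\\
B: $P_3$ infinitely near to $P_2$ & $f_2$ & general in $|f_1|$ & $e_2-e_3$ & $\ge4$
\end{tabular}
\end{center}
The bound in case B is given by Riemann--Roch. Set $F=\psi^*b$, write $\psi^*z=2Z'+Z''$ with $Z''$ the odd part, and put
$$B=F+Z'',\qquad M=K-\psi^*a-Z'.$$
The divisor $B$ is reduced by Bertini's theorem. By (\ref{pull}) we have
$$2M\equiv B,\qquad K+M\equiv\psi^*(a+b)+Z'+Z'',\qquad KZ''=0.$$
So $KM=0$ and $h^0(K+M)\ge3$ in case A, while $KM=2$ and $h^0(K+M)\ge4$ in case B. The index theorem gives $M^2\le0$, hence $\chi(K+M)\le2$. Thus proposition \ref{count} applies, and in both cases it yields a fibration $g$ with
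$$r(g)+k\ge6.$$
Every fibre has a component on which $K$ is positive, so $k\le KB$.

In case A we get $k=0$ and $r(g)\ge6$, contradicting lemma \ref{four}, a).

In case B we get $k\le4$, so $r(g)>0$. Since $F$ is contained in fibres and $KF=4$, lemma \ref{recognize} shows that $g=\rho_1\circ\psi$ and that $F$ is a fibre. As $KZ''=0$, no other fibre is supported in $B$. So $k=1$ and $r(g)\ge5$, contradicting lemma \ref{four}, b).\qed

\section{Lines, pencils and torsion}\label{pencils}

We now know that $\Sigma=\Sigma_6$, and that every fibration of $S$ has at most $4$ even fibres. Set $F_i=\phi^*f_i$ and $g_i=\rho_i\circ\phi$. Then $KF_i=4$, $F_iF_j=4$ for $i\ne j$, and $F_1+F_2+F_3\equiv2K$.

\begin{lem}\label{finite}
One has $\phi^*\phi_*=4$ on $H^2(S,\Q)$, and $\phi$ is finite. The pull-back of a line of $\Sigma$ is an irreducible curve, counted once or twice.
\end{lem}
\proof Since $\phi_*\phi^*=4$ and $b_2(S)=b_2(\Sigma)$, the map $\phi^*$ is an isomorphism and $\phi^*\phi_*=4$. In particular no curve is contracted. Every curve over a line $e$ is then numerically a positive multiple of $\phi^*e$. Two such curves have negative intersection number, so they coincide. Finally, if $\phi^*e=mE$, then $m^2E^2=-4$, so $m\le2$.\qed

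\begin{prop}\label{lines}
The pull-back of each line of $\Sigma$ is divisible by $2$. Write $\phi^*(e_i+e_i')=2N_i$ and $M_i=K-F_i-N_i$. Then $M_1,M_2,M_3$ are distinct elements of order $2$ of $\Pic(S)$, and $h^0(K+M_i)=2$.
\end{prop}
\proof Fix $i$. Let $b$ be the sum of those lines among $e_i,e_i'$ whose pull-back is reduced, and let $s\in\{0,1,2\}$ be their number. Set $B=\phi^*b$, write $\phi^*(e_i+e_i')=B+2N_i$, and put $M_i=K-F_i-N_i$. By (\ref{anti}),
$$2M_i\equiv B,\qquad K+M_i\equiv\phi^*(f_i+b)+N_i.$$
Since $KB=2s$ and $B^2=-4s$, we have $KM_i=s$, $M_i^2=-s$ and $\chi(K+M_i)=1$. Riemann--Roch on $\Sigma$ gives $h^0(K+M_i)\ge h^0(f_i+b)\ge2+s$.

So proposition \ref{count} applies. Here $k=0$, because the components of $B$ are disjoint and have negative self-intersection. Therefore
$$4\ \ge\ r(g)\ \ge\ 2h^0(K+M_i)-s\ \ge\ 4+s.$$
Hence $s=0$, $2M_i\equiv0$ and $h^0(K+M_i)=2$. In particular $M_i$ is nontrivial and the moving part of $|K+M_i|$ is $\phi^*|f_i|$, so the $M_i$ are distinct.\qed

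By (\ref{irr}), the \'etale double cover defined by $M_i$ has irregularity $1$.

\begin{prop}\label{three}
The fibrations associated with these three covers are $g_1,g_2,g_3$, in some order. Each $g_i$ has exactly $4$ even fibres.
\end{prop}
\proof Let $Y$ be one of the covers and let $g$ be the associated fibration. By proposition \ref{count}, i), the fibres of $g$ over the $4$ branch points of $c$ are even. By lemma \ref{four} there are no other even fibres. So $g$ determines $c$, and hence $Y$. It follows that the three covers give three different fibrations.

Let $G$ be a general fibre of $g$ and set $d=\phi(G)$. Lemma \ref{finite} gives $d^2=0$. Since $-K_\Sigma$ is ample, adjunction gives $2=-K_\Sigma d=d(f_1+f_2+f_3)$. The $f_i$ are nef, so $df_i=0$ for some $i$. Then $F_iG=0$, and $g=g_i$ by lemma \ref{recognize}.\qed

\section{Proofs of the main theorems}\label{results}

We begin with theorem \ref{intro2}, using theorem \ref{intro1} in the second step. The proof of theorem \ref{intro1}, given afterwards, is independent of it.
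\medskip

\noindent{\bf Proof of theorem \ref{intro2}:}
\smallskip

{\bf Step 1:} {\em If a minimal surface of general type $S'$ is deformation equivalent to $S$, then its bicanonical map has degree $4$.}

\noindent The surface $S'$ has $p_g=q=0$ and $K_{S'}^2=6$, so $\Pic(S')=H^2(S',\Z)$. There is an orientation preserving diffeomorphism $\theta:S'\to S$ with $\theta^*K=K_{S'}$ in $H^2(S',\Z)$.

Let $\pi:Y\to S$ be the \'etale double cover with associated fibration $g_i$ given by proposition \ref{three}. Its Albanese map $\alpha:Y\to C$ induces an isomorphism on $H^1(\,\cdot\,,\Z)$. So the class of a fibre of $\alpha$ is $\pm\,u\cup v$, for any basis $u,v$ of $H^1(Y,\Z)$. A general fibre of $\alpha$ is mapped isomorphically onto a fibre of $g_i$, hence
$$F_i=\pm\,\pi_*(u\cup v)\quad\mbox{in }H^2(S,\Z).$$
The pull-back of $Y$ by $\theta$ is an \'etale double cover of $S'$ with $b_1=2$. By lemma \ref{defranchis} it has an associated fibration $g_i':S'\to\pp^1$, whose fibre $F_i'$ is given by the same formula. Thus $F_i'=\pm\,\theta^*F_i$, and the sign is $+$ because $K_{S'}F_i'>0$. Consequently
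$$F_1'+F_2'+F_3'\equiv2K_{S'},\qquad F_i'F_j'=4\quad(i\ne j).$$

Let $W$ be the image of $g'=(g_1',g_2',g_3'):S'\to(\pp^1)^3$. Since $F_i'F_j'>0$, it is a surface that dominates each product of two factors. So all three entries of its multidegree are positive. The linear map
$$g'^*:H^0\big((\pp^1)^3,\OO(1,1,1)\big)\longrightarrow H^0(S',2K_{S'})$$
goes from a space of dimension $8$ to one of dimension $7$. A nonzero element of its kernel defines a divisor of multidegree $(1,1,1)$ that contains $W$, and therefore equals $W$. Hence the kernel has dimension $1$ and $g'^*$ is surjective. So the bicanonical map of $S'$ is $g'$ followed by the Segre embedding, its image has degree $\OO(1,1,1)^3=6$, and its degree is $24/6=4$.
\smallskip

{\bf Step 2:} {\em The surfaces in question form one irreducible component, of dimension $4$.}

\noindent Surfaces in the same connected component of the moduli space are deformation equivalent. So by step 1 the locus $\cal B$ of the surfaces as in \ref{assu} is a union of connected components. By theorem \ref{intro1} and proposition \ref{bic}, it is the set of Burniat surfaces.

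The admissible choices of the conics $m^i_j$ form an open set $U\subset\prod_i{\rm Sym}^2|f_i|$, irreducible of dimension $6$. The construction works in families and gives a surjective morphism $U\to\cal B$. So $\cal B$ is irreducible, and is a single connected component.

The group $T\cong(\C^*)^2$ of projectivities that fix each $P_i$ has finite index in ${\rm Aut}(\Sigma_6)$. It acts on $U$ with finite stabilizers and preserves the isomorphism class of the cover. Conversely, by proposition \ref{bic} an isomorphism of Burniat surfaces induces an automorphism of $\Sigma_6$ that matches the branch curves. So the fibres of $U\to\cal B$ are finite unions of $T$-orbits, and $\dim{\cal B}=6-2=4$.\qed

\noindent{\bf Proof of theorem \ref{intro1}:} By proposition \ref{three}, $g_i$ has $4$ even fibres, while $\rho_i$ has only $2$ singular fibres. So there are distinct smooth conics $m_1^i,m_2^i\in|f_i|$ whose pull-backs are divisible by $2$. Consider the reduced divisor
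$$D=\sum_i\,(e_i+e_i'+m_1^i+m_2^i)\equiv-3K_\Sigma.$$

{\bf Step 1:} {\em The map $\phi$ is \'etale outside $D$, and has ramification index $2$ along every curve over $D$.}

\noindent By proposition \ref{lines} we have $\phi^*D=2R_0$, with $R_0$ effective and numerically equivalent to $3K$. The ramification divisor is $R\equiv K-\phi^*K_\Sigma\equiv3K$. A component of $R_0$ of multiplicity $a$ has ramification index $2a$, so its multiplicity in $R$ is $2a-1\ge a$. Thus $R-R_0$ is effective and numerically trivial. It follows that $R=R_0$ and that $a=1$ for every component.
\smallskip

{\bf Step 2:} {\em The map $\phi$ is a Galois cover with group $\Gamma=\Z_2\times\Z_2$.}

\noindent Since $\Sigma$ is simply connected, $\pi_1(\Sigma\setminus D)$ is generated by the conjugates of small loops around the components of $D$. By step 1, the monodromy of each of these is a product of two disjoint transpositions. So the monodromy group is contained in the Klein subgroup of $S_4$. Being transitive, it is the whole Klein subgroup, which acts simply transitively. Hence the cover is Galois over $\Sigma\setminus D$. The action of $\Gamma$ extends to $S$, which is the normalization of $\Sigma$ in $\C(S)$.
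\smallskip

{\bf Step 3:} {\em The branch data are those of {\rm (\ref{data})}.}

\noindent For each component $d$ of $D$, exactly one involution of $\Gamma$ fixes $\phi^{-1}(d)$ pointwise; call it the {\em colour} of $d$. The fixed locus of an involution of $S$ is smooth, so components that meet have different colours. Moreover no point of $\Sigma$ lies on three components. Otherwise, at a point above it, all three involutions would act on the tangent plane with determinant $-1$, although their product is the identity.

Conics from different pencils meet, so any three conics taken one from each pencil have three different colours. Hence $m_1^i$ and $m_2^i$ have the same colour, and we can label the colours by $\Z_3$ so that it is $i$. The lines $e_i$ and $e_i'$ meet $m_1^i$, so each of them has colour $i+1$ or $i-1$.

Along the hexagon (\ref{hexagon}) the index increases by $1$ at each step. If a side of index $i$ has colour $i-1$, then the next side, of index $i+1$, cannot have colour $i+2=i-1$, so it has colour $(i+1)-1$. Going round the hexagon, we see that either every side of index $i$ has colour $i-1$, for all $i$, or every side of index $i$ has colour $i+1$. Exchanging the names of $P_1$ and $P_2$ replaces $i$ by $-i$ and interchanges the two cases, so we may assume the second.

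The curves of colour $i+1$ are then $e_i$, $e_i'$, $m_1^{i+1}$ and $m_2^{i+1}$. These are the data (\ref{data}), and no three of the conics are concurrent. As the cover is determined by its branch data, $S$ is a Burniat surface.\qed

\end{document}
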